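# Mock-Gaussian behaviour from a single reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes and Rudnick proved that the first few moments of a local linear statistic on $\mathrm{SO}(N)$ or $\mathrm{Sp}(N)$ are Gaussian. We give an elementary proof of their theorem, and of their formula for moments of traces, in the full range. Invariance of Haar measure under one reflection locates all the zeros of a weighted average of the characteristic polynomial. This determines the generating function of the moments. The orthogonal case uses only calculus and linear algebra. The symplectic case follows from it because the eigenvalue densities coincide.

## 1. Statements

Let $U$ be a Haar distributed $N\times N$ matrix in $\mathrm{SO}(N)$ or, for even $N$, in $\mathrm{Sp}(N)$. Write its eigenvalues as $e^{i\theta_1},\dots,e^{i\theta_N}$. For a real, even Schwartz function $f$, put $\hat f(u)=\int f(x)e^{-2\pi ixu}\,dx$ and

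$$
F_N(\theta)=\sum_{j\in\mathbb Z}f\Big(\frac N{2\pi}(\theta+2\pi j)\Big),
\qquad
Z_f(U)=\sum_{l=1}^N F_N(\theta_l).
$$

The main theorem of Hughes and Rudnick [HR1, Theorem 2] is the following.

**Theorem A.** *Suppose $\operatorname{supp}\hat f\subseteq[-1/m,1/m]$. As $N\to\infty$, the first $m$ moments of $Z_f$ converge to those of the Gaussian with mean and variance*

$$
\hat f(0)\pm\int_0^1\hat f(u)\,du,
\qquad
2\int_{-1/2}^{1/2}|u|\,\hat f(u)^2\,du .
$$

*The sign is $+$ for $\mathrm{SO}(N)$ and $-$ for $\mathrm{Sp}(N)$.*

For $\mathrm{SO}(N)$, [HR1] assumes support in the open interval. The closed interval needs no extra work.

We also prove the exact companion result [HR1, Theorem 3]. Write $T_k=\operatorname{Tr}U^k$, and call $\sum_k ka_k$ the *weight* of the monomial $\prod_{k\ge1}T_k^{a_k}$. Let $\xi_1,\xi_2,\dots$ be independent standard real Gaussians. Let $\eta_k=1$ for even $k$ and $\eta_k=0$ for odd $k$.

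**Theorem B.** *The identity*

$$
\mathbb E\prod_k T_k^{a_k}=\mathbb E\prod_k\big(\sqrt k\,\xi_k\pm\eta_k\big)^{a_k}
$$

*holds on $\mathrm{SO}(N)$, with sign $+$, for weights at most $N-1$. It holds on $\mathrm{Sp}(N)$, with sign $-$, for weights at most $N+1$.*

## 2. Earlier proofs, and what is new

Diaconis and Shahshahani [DS] and Diaconis and Evans [DE] obtained Gaussian trace moments for orthogonal and symplectic matrices in about half this range, using characters of the Brauer algebra. Dehaye [D] gave another half-range proof, using Littlewood's branching rules. The full-range proofs known to me are the following.

| Source | What the proof rests on |
|---|---|
| Hughes–Rudnick [HR1] | Weyl's integration formula, the cumulant expansion of a determinantal process, Soshnikov's theorem on unitary cumulants, and a lattice-point count |
| Pastur–Vasilchuk [PV] | Integration by parts on the group, followed by solving the resulting relations among moments |
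| Stolz [S] | The fundamental theorems of invariant theory, followed by a count of matchings |
| Courteaut–Johansson [CJ] | Weyl's formula, Toeplitz+Hankel determinants, and the Basor–Ehrhardt Fredholm determinant identities |
| Entin–Pirani [EP] (symplectic case, also beyond the Gaussian range) | Katz–Sarnak equidistribution and character sums over function fields |

The closest to ours is the short proof in [CJ]. It reads the moments off a product formula for the average of $\prod_i\det(I-x_iU)^{-1}$, and it obtains that formula from the Basor–Ehrhardt identities. Johansson [J] had treated the unitary group in a similar way. We use the same generating function and read off the moments as they do.

The product formula, Lemma 2 below, is also known. It is the Molien series of the orthogonal invariants of $r$ vectors. It is a special case of the ratios theorem that Huckleberry, Püttmann and Zirnbauer [HPZ] prove by Howe duality.

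**What is new**, to my knowledge, is the proof of the product formula, which is where the difficulty lies. We use only a Gaussian integral, a reflection, and the fact that a polynomial of degree at most $n$ is determined up to a scalar by $n$ distinct zeros.

The resulting proof of Theorems A and B needs no cumulants, characters, invariant theory, operator determinants, moment recursions or enumeration. It does not separate even and odd orthogonal groups. It quotes one result, Weyl's eigenvalue density, and only to pass from orthogonal to symplectic matrices.

Two ingredients are familiar. Lemma 1 is an integral form of the classical remark that an $\mathrm{SO}(n)$-invariant of fewer than $n$ vectors is $\mathrm O(n)$-invariant (see [W]). The functional equation (2) is used in [HPZ] to pass from $\mathrm O(n)$ to $\mathrm{SO}(n)$ after the $\mathrm O(n)$ average has been computed. Our observation is that these two facts together already compute that average.

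## 3. The product formula

In this section $U$ is Haar distributed on the full orthogonal group $\mathrm O(n)$. For $x_1,x_2,\ldots\in(-1,1)$, put

$$
D(z)=\det(I-zU),\qquad W_r=\prod_{i=1}^r\frac1{D(x_i)},\qquad W_0=1 .
$$

Since $D(x)\ge(1-|x|)^n$ for $x\in(-1,1)$, each $W_r$ is a positive bounded function of $U$.

**Lemma 1.** *If $r<n$, then $\mathbb E[\det U\cdot W_r]=0$.*

*Proof.* A linear change of variables in $\int_{\mathbb R^n}e^{-\pi|w|^2}dw=1$ gives

$$
W_r=\int_{(\mathbb R^n)^r}\exp\Big(-\pi\sum_{i=1}^r|v_i-x_iUv_i|^2\Big)\,dv_1\cdots dv_r .
$$

Fix $v_1,\dots,v_r$. Since $r<n$, they lie in a hyperplane through the origin. Let $R$ be the reflection in that hyperplane. The substitution $U\mapsto UR$ preserves Haar measure and the integrand, and it changes the sign of $\det U$. So $\det U$ times the integrand has mean zero. Now integrate over the $v_i$ and apply Fubini's theorem. ∎

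**Lemma 2.** *If $r\le n$, then*

$$
\mathbb E\,W_r=\prod_{1\le i\le j\le r}\frac1{1-x_ix_j}. \tag{1}
$$

*Proof.* Consider $P(z)=\mathbb E[D(z)W_n]$. This is a polynomial of degree at most $n$, with $P(0)=\mathbb E\,W_n$. Since $U^{-1}=U^{\mathsf T}$, for $x\ne0$ we have

$$
D(1/x)=\det(-U/x)\,\det(I-xU^{\mathsf T})=(-x)^{-n}\det U\cdot D(x). \tag{2}
$$

Suppose that $x_1,\dots,x_n$ are distinct and nonzero. By (2) and Lemma 1,

$$
P(1/x_i)=(-x_i)^{-n}\,\mathbb E\Big[\det U\prod_{j\ne i}\frac1{D(x_j)}\Big]=0
\qquad(1\le i\le n).
$$

We have found $n$ zeros of $P$, so

$$
\mathbb E[D(z)W_n]=\mathbb E[W_n]\prod_{i=1}^n(1-x_iz).
$$

By continuity this holds for all $x_1,\dots,x_n\in(-1,1)$. Setting $x_{r+1}=\dots=x_n=0$ and $z=x_r$ gives

$$
\mathbb E\,W_{r-1}=\mathbb E[W_r]\prod_{i=1}^r(1-x_ix_r).
$$

Formula (1) follows by induction on $r$. ∎

## 4. Proof of Theorem B

**Orthogonal case.** Let $\mathrm O^\epsilon(n)$ be the set of orthogonal matrices of determinant $\epsilon\in\{+1,-1\}$, so that $\mathrm O^+(n)=\mathrm{SO}(n)$. The Haar average over this set is

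$$
\mathbb E^\epsilon X=\mathbb E[(1+\epsilon\det U)X].
$$

Take $r=n-1$. By Lemma 1, formula (1) remains true with $\mathbb E^\epsilon$ in place of $\mathbb E$.

Put $t_k=(x_1^k+\dots+x_r^k)/k$. Then

$$
\log W_r=\sum_{k\ge1}t_kT_k,
\qquad
\sum_{i\le j}\frac{(x_ix_j)^k}{k}=\frac k2t_k^2+t_{2k}.
$$

So (1) says that

$$
\mathbb E^\epsilon\exp\Big(\sum_{k\ge1}t_kT_k\Big)=\prod_{k\ge1}\exp\Big(\frac k2t_k^2+\eta_kt_k\Big).
$$

The $k$th factor on the right is the moment generating function of $\sqrt k\,\xi_k+\eta_k$, evaluated at $t_k$.

Expand both sides as power series in $x_1,\dots,x_r$. We may average term by term, since $|T_k|\le n$. The homogeneous parts of degree $d$ give

$$
\sum_{a:\ \sum ka_k=d}\Big(\mathbb E^\epsilon\prod_kT_k^{a_k}-\mathbb E\prod_k(\sqrt k\,\xi_k+\eta_k)^{a_k}\Big)\prod_k\frac{t_k^{a_k}}{a_k!}=0 .
$$

If $d\le r$, only $t_1,\dots,t_r$ occur. These are algebraically independent, because their Jacobian is the Vandermonde determinant $\det(x_i^{k-1})$. So every coefficient vanishes. For both signs $\epsilon$, we have proved

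$$
\mathbb E^\epsilon\prod_kT_k^{a_k}=\mathbb E\prod_k(\sqrt k\,\xi_k+\eta_k)^{a_k}
\qquad\text{if }\sum_k ka_k\le n-1. \tag{3}
$$

Taking $\epsilon=+1$ and $n=N$ gives the theorem for $\mathrm{SO}(N)$.

**Symplectic case.** We use this part of Weyl's integration formula ([W]; see [M, §3.1] or the introduction of [CJ]).

> A Haar matrix in $\mathrm{Sp}(2M)$ has eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_M}$. A Haar matrix in $\mathrm O^-(2M+2)$ has eigenvalues $1,-1,e^{\pm i\theta_1},\dots,e^{\pm i\theta_M}$. In both cases the unordered angles have density on $[0,\pi]^M$ proportional to
> $$\prod_j\sin^2\theta_j\prod_{j<l}(\cos\theta_j-\cos\theta_l)^2 .$$

The eigenvalues $1$ and $-1$ contribute $1+(-1)^k=2\eta_k$ to $T_k$. Hence the sequence $(T_k)_k$ on $\mathrm{Sp}(N)$ has the same law as $(T_k-2\eta_k)_k$ on $\mathrm O^-(N+2)$.

If $\sum ka_k\le N+1$, then $\prod_k(T_k-2\eta_k)^{a_k}$ is a linear combination of monomials of weight at most $N+1$. By (3) with $\epsilon=-1$ and $n=N+2$, its mean is $\mathbb E\prod_k(\sqrt k\,\xi_k-\eta_k)^{a_k}$. ∎

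## 5. Proof of Theorem A

The $k$th Fourier coefficient of $F_N$ is $\hat f(k/N)/N$. The function $\hat f$ is even, and by continuity it vanishes for $|u|\ge1/m$. Also $T_0=N$ and $T_{-k}=T_k$. Therefore

$$
Z_f=\hat f(0)+\frac2N\sum_{1\le k<N/m}\hat f(k/N)\,T_k .
$$

For $\ell\le m$, every monomial in $Z_f^\ell$ has weight less than $N$. By Theorem B, we may replace each $T_k$ by $\sqrt k\,\xi_k\pm\eta_k$ when computing $\mathbb E Z_f^\ell$. So, for every $N$, the first $m$ moments of $Z_f$ are exactly those of the Gaussian with mean and variance

$$
\mu_N=\hat f(0)\pm\frac2N\sum_{j\ge1}\hat f\Big(\frac{2j}N\Big),
\qquad
\sigma_N^2=\frac4N\sum_{k\ge1}\frac kN\,\hat f\Big(\frac kN\Big)^2 .
$$

These are Riemann sums of continuous functions with compact support. Hence

$$
\mu_N\to\hat f(0)\pm\int_0^1\hat f(u)\,du,
\qquad
\sigma_N^2\to2\int_{\mathbb R}|u|\,\hat f(u)^2\,du .
$$

If $m\ge2$, the last integrand is supported in $[-1/2,1/2]$. If $m=1$, only the mean is at issue. ∎

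This completes the proofs of both theorems.

## 6. Complement: the unitary group

Theorem 1 of [HR1], quoted there from [HR2], is the unitary analogue of Theorem A. It was not used above, but the same method proves it.

**Theorem C.** *Let $f$ be a real Schwartz function with $\operatorname{supp}\hat f\subseteq[-2/m,2/m]$. The first $m$ moments of $Z_f$ on $\mathrm U(N)$ converge to those of the Gaussian with mean $\hat f(0)$ and variance $\int\min(|u|,1)\,|\hat f(u)|^2\,du$.*

*Proof.* Let $D(z)=\det(I-zU)$ and $\tilde D(z)=\det(I-zU^*)$. For $x_i,y_j\in(-1,1)$, put

$$
V_s=\prod_{i=1}^N\frac1{D(x_i)}\prod_{j=1}^s\frac1{\tilde D(y_j)} .
$$

The analogue of Lemma 1 is

$$
\mathbb E[\det U^*\cdot D(x_i)\,V_s]=0\qquad(1\le i\le N). \tag{4}
$$

To prove it, write each of the $N-1$ factors with $l\ne i$ as

$$
\frac1{D(x_l)}=\int_{\mathbb C^N}e^{-\pi v_l^*(I-x_lU)v_l}\,dv_l .
$$

This identity follows by diagonalising $U$. The integrand has modulus at most $e^{-\pi(1-|x_l|)|v_l|^2}$, so Fubini's theorem applies.

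Fix the $v_l$, choose a unit vector $w$ orthogonal to all of them, and set $R_\zeta=I+(\zeta-1)ww^*$. For $|\zeta|=1$, the substitution $U\mapsto UR_\zeta^*$ preserves Haar measure and the Gaussian integrands. It turns the remaining factors into

$$
\zeta\,\det U^*\prod_{j=1}^s\det(I-y_jR_\zeta U^*)^{-1}.
$$

This function of $\zeta$ is holomorphic on the closed unit disc, where $\|R_\zeta\|\le1$, and it vanishes at $0$. Its average over the circle is therefore zero, which proves (4).

Now $\tilde D(1/x)=(-x)^{-N}\det U^*\cdot D(x)$. So (4) says that the polynomial $\mathbb E[\tilde D(z)V_s]$ vanishes at $z=1/x_i$ whenever $x_i\neq0$. As in Lemma 2,

$$
\mathbb E[\tilde D(z)V_s]=\mathbb E[V_s]\prod_{i=1}^N(1-x_iz).
$$

Averaging over $U\mapsto\zeta U$ shows that $\mathbb E V_0=1$. Taking $z=y_s$ and using induction gives $\mathbb E V_N=\prod_{i,j}(1-x_iy_j)^{-1}$. With $t_k=\sum_i x_i^k/k$ and $t_k'=\sum_j y_j^k/k$, this reads

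$$
\mathbb E\exp\Big(\sum_{k\ge1}\big(t_kT_k+t'_k\overline{T_k}\big)\Big)=\exp\Big(\sum_{k\ge1}k\,t_kt_k'\Big).
$$

Comparing coefficients as in Section 4 gives the formula of [DS],

$$
\mathbb E\prod_kT_k^{a_k}\overline{T_k}^{\,b_k}=\prod_k\delta_{a_kb_k}\,k^{a_k}a_k!\,,
$$

whenever $\sum ka_k$ and $\sum kb_k$ are both at most $N$. If these two sums differ, both sides vanish, the left by the substitution $U\mapsto\zeta U$. So the formula holds whenever $\sum k(a_k+b_k)\le2N$. Its right side is the corresponding moment of independent circular complex Gaussians of variances $k$.

Finally,

$$
Z_f=\hat f(0)+\frac1N\sum_{1\le k<2N/m}\Big(\hat f(k/N)\,T_k+\overline{\hat f(k/N)\,T_k}\Big).
$$

Its first $m$ moments are thus those of the Gaussian with mean $\hat f(0)$ and variance $N^{-2}\sum_{k\in\mathbb Z}|k|\,|\hat f(k/N)|^2$. This variance tends to $\int|u|\,|\hat f(u)|^2du$, which is the stated value if $m\ge2$. If $m=1$, only the mean is at issue. ∎
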